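\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bV}{\mathbf{V}}

\begin{document}
\title{Approximating First-Best Welfare in Carbon Auctions\\ with Imperfect Competition and Resale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regulator sells carbon licenses to firms with concave private valuations, and society bears a convex cost for the total number issued. The regulator wants to maximize welfare, value minus cost, with the kind of auction that carbon markets use: firms submit demand curves, and everyone pays the same price per license. Firms may have market power and may resell what they win. Goldner, Immorlica and Lucier showed that a cap and a price floor, tuned to a prior, give a constant approximation when there is no resale. Their benchmark, however, can be arbitrarily far below the first-best welfare, and their guarantee omits the contribution of one firm.

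We give a deterministic uniform-price auction that needs no prior and obtains at least a $3-2\sqrt2>1/6$ fraction of the \emph{first-best} welfare at every Bayes-Nash equilibrium. This holds for every convex cost, for arbitrarily correlated valuations, with no restriction on overbidding, and with any voluntary, unsubsidized aftermarket. If no firm's efficient share of the licenses exceeds $h$, then adjusting one parameter raises the guarantee to $1-2\sqrt h$. This rate is optimal. Every sealed-bid auction with finitely many possible bids, whether or not it charges a uniform price, loses an $\Omega(\sqrt h)$ fraction of the welfare at some equilibrium of some such market.
\end{abstract}

\section{Introduction}

An emission trading system has two tasks. It must decide how much pollution to permit, and it must place the permits with the firms that value them most. The regulator may have a good estimate of the damage that pollution causes, but the cost of abatement is known only to the firms~\cite{Weitzman}. The major systems elicit this information through sealed-bid auctions in which all winners pay one price per license. The number of licenses is capped, the price is often confined between a floor and a ceiling, and the licenses are traded afterwards.

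If firms took prices as given, the right design would be clear: sell licenses along the marginal damage curve~\cite{RS,BHPS}. But a large firm can lower the price by demanding less, and a speculator can bid aggressively in order to resell. Both are especially harmful because welfare is a difference, value minus social cost. A misallocation that wastes a small part of the value can waste all of the welfare.

Goldner, Immorlica and Lucier~\cite{GIL} began the worst-case study of this problem. They show how to set a cap and a floor so that every equilibrium approximates the best cap-and-price auction under truthful bidding, less the welfare obtainable from a single firm. They assume a known prior, independent valuations, no overbidding and no resale. They also show that their benchmark can be an arbitrarily small fraction of the \emph{first-best} welfare, which is what a fully informed planner would achieve.

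Babaioff, Immorlica, Li and Lucier~\cite{BILL} added resale, for a fixed supply of licenses. They found that the standard uniform-price auction then has no constant guarantee, even in undominated strategies. One can restore a guarantee by switching to pay-as-bid pricing, which regulators have resisted, or by computing a reserve from a prior with independent valuations.

These results leave the underlying design question open. Can an auction with a single price choose both the amount of pollution and its allocation nearly optimally, when the regulator knows nothing about demand and firms behave strategically during and after the auction?

\subsection{Our Results}

We answer this question with a family of \emph{tapered auctions} $M_\eps$, defined by the social cost and one parameter $\eps\in(0,1)$. Firms submit demand curves as usual. The auction computes a price from the aggregate demand, fills every bid above that price, and rejects every bid below it. It is deterministic, and its revenue always covers the social cost of the licenses that it sells.

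Our main result (Theorem~\ref{thm:main}) applies to every convex cost, every joint distribution of valuations, and every aftermarket that is voluntary and unsubsidized. It has two consequences.
\begin{itemize}
\item With $\eps=1/\sqrt2$, every equilibrium obtains at least $3-2\sqrt2\approx1/5.83$ of the expected first-best welfare. No firm is left out of the benchmark, however dominant it is.
\item If no firm holds more than a share $h$ of the efficient allocation, then with $\eps=\sqrt{h/(1+h)}$ every equilibrium obtains at least
\[
\bigl(\sqrt{1+h}-\sqrt h\bigr)^2\;\ge\;1-2\sqrt h
\]
of the expected first-best welfare. The condition concerns only efficient holdings. Speculators may bid for the whole market.
\end{itemize}
As far as we know, the first of these is the first constant approximation to first-best welfare by a uniform-price auction for general convex costs and multi-unit demands, even without resale. The second appears to be the first guarantee under arbitrary resale that tends to $1$ as the market becomes competitive, even for a fixed supply. The pay-as-bid auction does not have this property: it can lose a $1/e$ fraction however small $h$ is (Example~\ref{ex:pab}).

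The auction combines two ideas. First, its supply curve is a mixture of the marginal-cost curve and the average-cost curve. Each of these fails badly on its own. Second, the auction admits less demand far above the price than just above it. As a result, a firm cannot block its rivals with high bids without paying for them, while a rival that enters moves the price only a little.

Our second result (Theorem~\ref{thm:lower}) shows that a loss of order $\sqrt h$ is unavoidable. For $h=1/k$, every sealed-bid auction with finite bid sets and at least $2k+1$ bidders has an equilibrium, for some market and aftermarket, that loses a $\sqrt h/4$ fraction of the welfare. With many bidders the bound improves to about $\sqrt{h/(2\pi)}$. The proof places no restriction on the allocation rule, and payments need only be non-negative. The optimal loss is therefore $\Theta(\sqrt h)$, and insisting on a uniform price increases it by at most a constant factor.

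We do not determine the optimal constants. For $h=1$, for example, the best possible guarantee lies between $3-2\sqrt2$ and $1-1/e$. Also, the aftermarket in Theorem~\ref{thm:lower} is built to be harmful. It limits what can be promised for all aftermarkets, and does not predict losses in any particular one.

\subsection{Related Work}

The closest papers are~\cite{GIL} and~\cite{BILL}. From the first we take the model and the use of average cost as a ``safe price.'' From the second we take the notion of an aftermarket, and the observation that a deviating bidder can simply abstain from it. Our welfare proof is a smoothness argument~\cite{Roughgarden,ST}. It covers correlated valuations because the deviation depends only on the bidder's own valuation, as in~\cite{LPL}.

In environmental economics, Roberts and Spence~\cite{RS} proposed matching the supply of licenses to marginal damages, and Burtraw et al.~\cite{BHPS} developed this into an auction with price-responsive supply. Their efficiency arguments concern competitive firms. Demand reduction in uniform-price auctions is studied in~\cite{Wilson,ACPRW}. It is known that low-price equilibria can be removed by changing the rationing rule or by letting the seller withhold supply after seeing the bids~\cite{BZ,KN,McAdams}. Our auction also withholds supply in response to bids, but by a rule that is announced in advance and chosen for welfare.

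For a fixed supply, the price of anarchy of the standard uniform-price auction is at most $3.15$ if bidders do not overbid~\cite{dKMST}. It tends to $1$ in large markets with random supply or participation~\cite{Swinkels,FILRS}. In particular, Feldman et al.~\cite{FILRS} obtain a loss of $O(1/\sqrt n)$ for $n$ independent bidders with bounded demands who are absent at random. Hartline, Shah and vonAllmen~\cite{HSV} treat large first-price auctions with independent unit-demand bidders. Caragiannis, Fotakis and Skoulakis~\cite{CFS} give proportional mechanisms with a uniform price whose pure equilibria under complete information are nearly efficient. These results do not include social costs or resale.

Johari, Mannor and Tsitsiklis~\cite{JMT} bound the loss of proportional allocation with elastic supply, under complete information and for convex \emph{marginal} costs. Posted prices with production costs are studied in~\cite{BGMS,HK,Sekar}. Like Huang and Kim~\cite{HK}, we measure prices through the convex conjugate of the cost. Finally, the limiting ratio in Theorem~\ref{thm:lower} is the correlation gap for $k$ identical units~\cite{Yan}, and the aftermarket used in its proof resembles a bidding ring~\cite{MM}.

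\subsection{Roadmap}

Section~\ref{sec:prelim} describes the market, the aftermarket and the benchmark. Section~\ref{sec:auction} defines tapered auctions and proves two properties that hold for all bids: the auction collects enough revenue, and one bid has a limited effect on the price. Section~\ref{sec:welfare} derives the welfare guarantee from these properties. Section~\ref{sec:lower} proves the lower bound.

\section{Preliminaries}\label{sec:prelim}

There are finitely many firms. Licenses are identical and divisible; Appendix~\ref{app:round} treats indivisible licenses. Firm $i$ has a concave, non-decreasing \emph{valuation} $V_i:[0,\infty)\to[0,\infty)$, with $V_i(0)=0$ and finite slope at $0$. A firm with $V_i\equiv0$ is a \emph{speculator}. The profile $\bV=(V_i)_i$ is drawn from an arbitrary joint distribution. Each firm knows its own valuation and may have any further information. We assume that all expectations below are finite.

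The \emph{social cost} $Q:[0,L]\to[0,\infty)$ is public, continuous, convex and non-decreasing, with $Q(0)=0$. Here $L$ is a physical limit on emissions. It may be arbitrarily large, and none of our bounds depends on it. The case $Q\equiv0$ is a \emph{hard cap} of $L$ licenses. The first-best welfare is
\[
\FB(\bV)=\max\Bigl\{\sum_iV_i(x_i)-Q\Bigl(\sum_ix_i\Bigr)\;:\;x_i\ge0,\ \sum_ix_i\le L\Bigr\},
\]
and an allocation that attains it is \emph{efficient}.

\begin{definition}
Let $x^*$ be the largest total quantity of an efficient allocation. For $h\in(0,1]$, the profile $\bV$ is \emph{$h$-dispersed} if some efficient allocation $(x_i^*)_i$ with total $x^*$ has $x_i^*\le hx^*$ for all $i$.
\end{definition}

Every profile is $1$-dispersed.

In an auction, firms submit sealed bids, and firm $i$ receives $x_i$ licenses for a payment $\pi_i$. An \emph{aftermarket} is any game that the firms then play. Its rules, and what the firms observe, may depend on the bids and on the outcome of the auction.\footnote{Allowing the rules to depend on the bids makes this class somewhat broader than the trade mechanisms of~\cite{BILL}. It includes side payments that reward firms for bidding low.} It ends with holdings $\hat x_i\ge0$ and monetary receipts $\tau_i\in\mathbb R$. We require two things.
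\begin{enumerate}
\item The aftermarket creates neither licenses nor money: $\sum_i\hat x_i\le\sum_ix_i$ and $\sum_i\tau_i\le0$.
\item Every firm can \emph{abstain}, which ensures $\hat x_i=x_i$ and $\tau_i=0$.
\end{enumerate}
Having no resale at all is a special case. Firm $i$'s utility is $U_i=V_i(\hat x_i)-\pi_i+\tau_i$. The \emph{welfare} is $W=\sum_iV_i(\hat x_i)-Q(\sum_ix_i)$, and the auction's \emph{net revenue} is $R=\sum_i\pi_i-Q(\sum_ix_i)$. By the first requirement,
\begin{equation}\label{eq:account}
W\;\ge\;\sum_iU_i+R.
\end{equation}
An \emph{equilibrium} is a Bayes-Nash equilibrium of the two-stage game formed by the auction and the aftermarket.

In our auction, a bid is a \emph{demand curve} $d_i:[0,\infty)\to[0,L]$ that is non-increasing, right-continuous and zero at all large prices. Thus $d_i(s)$ is the quantity for which firm $i$ offers more than $s$, and the left limit $d_i(s-)$ is the quantity for which it offers at least $s$. We set $d_i(0-)=d_i(0)$. The aggregate demand is $D=\sum_id_i$. Bids need not bear any relation to valuations.

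We use four functions derived from the cost. For a quantity $z\in(0,L]$ and a price $t\ge0$, let
\begin{align*}
P(z)&=Q(z)/z, & \Pi(t)&=\max_{0\le y\le L}\{ty-Q(y)\},\\
a(t)&=\max\{y\in[0,L]:Q(y)\le ty\}, & m(t)&=\max\{y\in[0,L]:ty-Q(y)=\Pi(t)\}.
\end{align*}
Here $P(z)$ is the safe price of~\cite{GIL}, and $\Pi(t)$ is the most net revenue that can be raised at price $t$. We call $m$ the \emph{marginal-cost supply} and $a$ the \emph{average-cost supply}. The following routine facts are proved in Appendix~\ref{app:facts}.

\begin{lemma}\label{lem:facts}
The function $P$ is non-decreasing. The function $\Pi$ is continuous and non-negative, with $\Pi(0)=0$. The functions $m$ and $a$ are non-decreasing and right-continuous. For $t>0$, the left limit $m(t-)$ also maximizes $ty-Q(y)$.
\end{lemma}

\section{Tapered Auctions}\label{sec:auction}

The natural way to let the quantity respond to demand is to clear the bids against a supply curve. Both obvious curves fail, even with complete information, no overbidding and no resale.

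\begin{example}\label{ex:marginal}
Suppose we clear against $m$. Let $L$ be large, let $Q'(x)=\max\{0,1-1/x\}$, and let there be one firm, with $V_1(x)=(1-1/L)x$. The lowest price at which the firm can buy $x\ge1$ licenses is $1-1/x$, which leaves it utility $1-x/L$. It therefore buys exactly one license, and the welfare is less than $1$. Allocating $L$ licenses would give welfare $\ln L$.
\end{example}

\begin{example}\label{ex:average}
Suppose we clear against $a$. Let $Q(x)=x^2$ and $L=1$, and let two firms have $V_i(x)=x$. Truthful bidding is an equilibrium, since neither firm alone can bring the price below $1$. One license is sold and the welfare is $0$. The first-best welfare is $1/4$.
\end{example}

Our auction uses the mixture
\[
S(t)=(1-\eps)\,m(t)+\eps\,a(t).
\]
One more problem remains. Under a hard cap we have $S(t)=L$, and the usual clearing rule lets one firm bid very high for nearly all of the supply at no cost, provided that the others stay out. We prevent this by tapering the second part of the supply. For prices $s>t\ge0$, define
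\[
H(t,s)=\sup\Bigl\{\,z\cdot\frac{t-P(z)}{s-P(z)}\;:\;0<z\le L,\ P(z)<t\Bigr\},
\]
where the supremum of the empty set is $0$. Note that $H(t,s)\le a(t)$, and that $H(t,s)$ is non-decreasing in $t$.

\begin{definition}\label{def:auction}
A price $t\ge0$ is \emph{admissible} for the aggregate demand $D$ if
\begin{equation}\label{eq:adm}
D(s)\;\le\;(1-\eps)\,m(t)+\eps\,H(t,s)\qquad\text{for all }s>t.
\end{equation}
The \emph{tapered auction} $M_\eps$ proceeds as follows.
\begin{enumerate}
\item The price $p$ is the infimum of the admissible prices.
\item The total quantity sold is $x=\min\{D(p-),S(p)\}$.
\item Firm $i$ receives $d_i(p)$ licenses. The remaining $x-D(p)$ are divided in proportion to the tied demands $d_i(p-)-d_i(p)$. Every license costs $p$.
\end{enumerate}
\end{definition}

To interpret~\eqref{eq:adm}, let $w$ be the amount by which $D(s)$ exceeds the base supply $(1-\eps)m(t)$. Measured against a safe price $P(z)$, these bids claim a surplus of $w(s-P(z))$. The auction accepts them if, for some $z$, this is at most an $\eps$ fraction of the net revenue $z(t-P(z))$.

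The rule is simple in the two classical cases. Suppose the cost is linear, $Q(x)=cx$, and demand never exceeds $(1-\eps)L$. Then every sale takes place at price $c$, and the auction is a carbon tax. Suppose instead that there is a hard cap, and let $b(y)=\sup\{s:D(s)\ge y\}$ be the bid on the $y$th license, or $0$ if there is none. Then $H(t,s)=Lt/s$, and rearranging~\eqref{eq:adm} gives
\[
p=\sup_{0<\lambda\le1}\ \lambda\cdot b\bigl((1-\eps+\lambda\eps)L\bigr).
\]
The bid on the last license counts in full, as in the standard auction. The bids just above it also support the price, with linearly decreasing weights.

Our first lemma says that the auction is well defined, and that it collects nearly the largest net revenue possible at the price that it chooses.

\begin{lemma}\label{lem:revenue}
For all bids, every price above $p$ is admissible, $D(p)\le x\le L$, and
\[
R=px-Q(x)\;\ge\;(1-\eps)\,\Pi(p).
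\]
\end{lemma}

\begin{proof}
All large prices are admissible, because $D$ eventually vanishes. The right side of~\eqref{eq:adm} is non-decreasing in $t$, so every $t>p$ is admissible. For $s>t>p$ this gives $D(s)\le S(t)$. Letting $s$ and $t$ decrease to $p$ and using right-continuity, we get $D(p)\le S(p)\le L$. Hence $D(p)\le x\le L$.

If $p=0$, then $S(0)=a(0)=m(0)$ has zero cost, so $R=0=\Pi(0)$. Suppose that $p>0$. Each $t<p$ violates~\eqref{eq:adm} at some $s>t$, and so $D(t)\ge D(s)>(1-\eps)m(t)$. Letting $t$ increase to $p$ gives $D(p-)\ge(1-\eps)m(p-)$. Therefore
\[
(1-\eps)\,m(p-)\;\le\;x\;\le\;(1-\eps)\,m(p)+\eps\,a(p).
\]
The function $f(y)=py-Q(y)$ is concave. It satisfies $f(0)=0$, $f(a(p))\ge0$ and $f(m(p-))=f(m(p))=\Pi(p)$. So $f$ is at least $(1-\eps)\Pi(p)$ at both ends of the displayed interval, and hence at $x$.
\end{proof}

The next lemma is the key property of the auction. It bounds the effect of one bid on the price. The bound holds for every reference quantity $z$ at once. This will let us take $z$ to be the efficient quantity, which neither the regulator nor the bidder knows.

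\begin{lemma}\label{lem:impact}
Let $D$ and $D'$ be aggregate demands with prices $p$ and $p'$, and suppose that $D'\le D+d$ for a demand curve $d$. Then for every $z\in(0,L]$,
\[
p'z-Q(z)\;\le\;\Pi(p)+\frac I\eps,\qquad\text{where }I=\sup_{s\ge0}\,\bigl(s-P(z)\bigr)\,d(s).
\]
\end{lemma}

\begin{proof}
Since $d$ is bounded and eventually zero, $0\le I<\infty$. Fix $t>p$ and $\eta>0$, and define $t'$ by
\[
z\bigl(t'-P(z)\bigr)=\Pi(t)+I/\eps+\eta.
\]
Because $\Pi(t)\ge\max\{0,\,z(t-P(z))\}$, the price $t'$ exceeds both $P(z)$ and $t$. We show that $t'$ is admissible for $D'$.

Fix $s>t'$ and put
\[
\Delta=\frac{z(t'-P(z))-\Pi(t)}{s-P(z)}.
\]
We claim that
\begin{equation}\label{eq:gain}
H(t',s)\;\ge\;H(t,s)+\Delta.
\end{equation}
Using $z$ itself in the definition of $H(t',s)$ gives
\begin{equation}\label{eq:usez}
H(t',s)\;\ge\;\frac{\Pi(t)}{s-P(z)}+\Delta.
\end{equation}
This proves~\eqref{eq:gain} if no quantity $y$ has $P(y)<t$. Otherwise, take any such $y$, and let $T_y=y(t-P(y))/(s-P(y))$ be its term in $H(t,s)$.

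If $y\le z$, then $P(y)\le P(z)$. Also $y(t-P(y))\le\Pi(t)$. So $T_y\le\Pi(t)/(s-P(z))$, and~\eqref{eq:usez} gives $H(t',s)\ge T_y+\Delta$.

If $y>z$, then $P(y)\ge P(z)$. Using $y$ in the definition of $H(t',s)$ gives
\[
H(t',s)-T_y\;\ge\;\frac{y(t'-t)}{s-P(y)}\;\ge\;\frac{z(t'-t)}{s-P(z)}\;\ge\;\Delta,
\]
where the last step uses $z(t-P(z))\le\Pi(t)$. Taking the supremum over $y$ proves~\eqref{eq:gain}.

By the choice of $t'$, we have $\eps\Delta\ge I/(s-P(z))\ge d(s)$. Since $t$ is admissible for $D$,
\[
D'(s)\;\le\;(1-\eps)m(t)+\eps H(t,s)+d(s)\;\le\;(1-\eps)m(t')+\eps H(t',s).
\]
Thus $t'$ is admissible for $D'$. It follows that $p'\le t'$, so $p'z-Q(z)\le\Pi(t)+I/\eps+\eta$. Now let $t\downarrow p$ and $\eta\downarrow0$.
\end{proof}

\section{Welfare Approximation}\label{sec:welfare}

We can now state the main result. The auction uses only $\eps$; the parameters $h$ and $\theta$ belong to the analysis.

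\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$, $h\in(0,1]$ and $\theta\in(0,1-\eps]$. For every social cost, every distribution of valuations and information, and every aftermarket, every equilibrium of $M_\eps$ satisfies
\[
\E[W]\;\ge\;\theta\Bigl(1-\frac{\theta h}{\eps}\Bigr)\cdot\E\bigl[\FB(\bV)\cdot\mathbf 1\{\bV\text{ is $h$-dispersed}\}\bigr].
\]
\end{theorem}

\begin{corollary}\label{cor:main}
The following hold at every equilibrium.
\begin{enumerate}
\item[(a)] If $\eps=1/\sqrt2$, then $\E[W]\ge(3-2\sqrt2)\,\E[\FB]$ in every market.
\item[(b)] If $\bV$ is always $h$-dispersed and $\eps=\sqrt{h/(1+h)}$, then
\[
\E[W]\;\ge\;\bigl(\sqrt{1+h}-\sqrt h\bigr)^2\,\E[\FB]\;\ge\;(1-2\sqrt h)\,\E[\FB].
\]
\item[(c)] For any $\eps\le2/3$, we have $\E[W]\ge(\eps/4)\,\E[\FB]$ in every market, and $\E[W]\ge(1-\eps-h/\eps)\,\E[\FB]$ whenever $\bV$ is always $h$-dispersed.
\end{enumerate}
\end{corollary}

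\begin{proof}
For $\theta=1-\eps$, the factor in Theorem~\ref{thm:main} equals $1+2h-(1+h)\eps-h/\eps$, which is at least $1-\eps-h/\eps$. At $\eps=\sqrt{h/(1+h)}$ it equals $1+2h-2\sqrt{h(1+h)}=(\sqrt{1+h}-\sqrt h)^2$. This is at least $1-2\sqrt h$, because $\sqrt{1+h}\le1+\sqrt h$. Part (a) is the case $h=1$. For the first bound in (c), take $h=1$ and $\theta=\eps/2$.
\end{proof}

Part (c) shows that a regulator who misjudges the concentration of the market still has a guarantee.

To prove Theorem~\ref{thm:main}, we give each firm a simple alternative bid. The firm reports its true demand, truncated at a quantity $\bar y_i$ and scaled by $\theta$. The truncation must leave room for the firm's efficient allocation, but must not be much larger, or the firm would drive up its own price. It must also be computable without knowing the other valuations. We use the quantity that would be efficient for the firm in a market consisting of $1/h$ copies of itself:
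\[
\bar y_i=\text{the largest maximizer of }\ V_i(y)-h\,Q(y/h)\ \text{ over }y\in[0,hL].
\]
Let $\delta_i(s)\in[0,\infty]$ be the length of the interval on which the right derivative of $V_i$ exceeds $s$. This is the firm's true demand at price $s$. Its \emph{reference bid} is
\[
d_i^*(s)=\theta\cdot\min\{\bar y_i,\delta_i(s)\}.
\]
This is a valid demand curve, and it does not depend on the other firms. By concavity,
\begin{equation}\label{eq:demand}
\text{every }w\text{ with }d_i^*(s)\le\theta w\le d_i^*(s-)\text{ maximizes }V_i(y)-sy\text{ over }y\in[0,\bar y_i].
\end{equation}

The following lemma shows that $\bar y_i$ has the right size. Its proof, in Appendix~\ref{app:cap}, uses the competitive price that supports the efficient allocation.

\begin{lemma}\label{lem:cap}
Let $\bV$ be $h$-dispersed, as witnessed by $(x_i^*)_i$, with total $x^*>0$. There is a price $p^*\ge0$ such that $p^*x^*-Q(x^*)=\Pi(p^*)$ and each $x_i^*$ maximizes $V_i(y)-p^*y$ over $y\ge0$. Moreover, $x_i^*\le\bar y_i\le hx^*$ for every $i$.
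\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix any valuations $\bV$ and any bids, and let $p$ be the resulting price. Suppose that firm $i$ alone switches to its reference bid and abstains from the aftermarket. Write $p_i$ for the new price and $U_i^*$ for the firm's new utility.

\begin{claim}\label{cl:utility}
$U_i^*\ge\theta\,\bigl(V_i(y)-p_iy\bigr)$ for every $y\in[0,\bar y_i]$. In particular, $U_i^*\ge0$.
\end{claim}

\begin{proof}
The firm receives a quantity $\theta w$ between $d_i^*(p_i)$ and $d_i^*(p_i-)$. Since $V_i$ is concave and $V_i(0)=0$, we have $U_i^*=V_i(\theta w)-p_i\theta w\ge\theta(V_i(w)-p_iw)$. Now apply~\eqref{eq:demand}.
\end{proof}

Next we bound the cost of the efficient allocation at the prices $p_i$.

\begin{claim}\label{cl:prices}
If $\bV$ is $h$-dispersed, as witnessed by $(x_i^*)_i$, with total $x^*>0$, then
\[
\sum_ip_ix_i^*\;\le\;Q(x^*)+\Pi(p)+\frac{\theta h}{\eps}\,\FB(\bV).
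\]
\end{claim}

\begin{proof}
Take $p^*$ from Lemma~\ref{lem:cap}, and let $\sigma_i=V_i(x_i^*)-p^*x_i^*\ge0$. Then
\[
\FB(\bV)=\sum_i\sigma_i+\Pi(p^*)\qquad\text{and}\qquad\Pi(p^*)=x^*\bigl(p^*-P(x^*)\bigr)\ge0.
\]
Fix a price $s$ and let $w=d_i^*(s)/\theta$. By~\eqref{eq:demand} we have $sw\le V_i(w)$, and by Lemma~\ref{lem:cap} we have $w\le hx^*$. Hence
\[
\bigl(s-P(x^*)\bigr)w\;\le\;\bigl(V_i(w)-p^*w\bigr)+\bigl(p^*-P(x^*)\bigr)w\;\le\;\sigma_i+h\,\Pi(p^*).
\]
After firm $i$ switches, the aggregate demand is at most $D+d_i^*$. So Lemma~\ref{lem:impact}, with $z=x^*$, gives
\[
p_ix^*\;\le\;Q(x^*)+\Pi(p)+\frac\theta\eps\bigl(\sigma_i+h\,\Pi(p^*)\bigr).
\]
Multiply by $x_i^*/x^*$ and sum over $i$. These weights add up to $1$ and are each at most $h$. The last term therefore contributes at most $(\theta/\eps)\bigl(h\sum_i\sigma_i+h\,\Pi(p^*)\bigr)=(\theta h/\eps)\,\FB(\bV)$.
\end{proof}

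In the setting of Claim~\ref{cl:prices}, Lemma~\ref{lem:cap} allows us to apply Claim~\ref{cl:utility} with $y=x_i^*$. This yields
\[
\sum_iU_i^*\;\ge\;\theta\Bigl(\sum_iV_i(x_i^*)-\sum_ip_ix_i^*\Bigr)\;\ge\;\theta\Bigl(1-\frac{\theta h}\eps\Bigr)\FB(\bV)-\theta\,\Pi(p).
\]
Let $R$ be the net revenue under the original bids. By Lemma~\ref{lem:revenue}, $R\ge(1-\eps)\Pi(p)\ge\theta\,\Pi(p)$. We conclude that
\begin{equation}\label{eq:smooth}
\sum_iU_i^*+R\;\ge\;\theta\Bigl(1-\frac{\theta h}\eps\Bigr)\FB(\bV)\cdot\mathbf 1\{\bV\text{ is $h$-dispersed}\}.
\end{equation}
If $x^*=0$ or $\bV$ is not $h$-dispersed, then the right side is $0$ and every term on the left is non-negative. So~\eqref{eq:smooth} holds for all valuations and all bids.

Finally, draw the valuations and bids from an equilibrium. Submitting the reference bid and then abstaining is a strategy available to firm $i$. Since bids are sealed, it does not change the other firms' bids. Hence $\E[U_i]\ge\E[U_i^*]$. By~\eqref{eq:account}, $\E[W]\ge\E[\sum_iU_i^*+R]$, and the theorem follows from~\eqref{eq:smooth}.
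\end{proof}

\subsection{Beyond Exact Equilibrium}\label{sec:beyond}

The proof uses equilibrium only through the inequalities $\E[U_i]\ge\E[U_i^*]$. If these fail by amounts $r_i$, then the guarantee drops by $\sum_ir_i$. The theorem therefore extends to approximate equilibria, to coarse correlated equilibria, and to the average welfare of repeated auctions in which each firm has vanishing regret against its reference strategy.

The theorem also remains true if the auction accepts only a subset of the demand curves, as long as this subset contains the reference bids. We do not claim that an exact equilibrium exists when all curves are allowed. With finitely many types, finitely many allowed bids and a finite aftermarket, Nash's theorem provides one.

\section{Every Auction Loses $\Omega(\sqrt h)$ under Resale}\label{sec:lower}

Throughout this section there is a hard cap of $k$ licenses, for an integer $k\ge1$. Exactly $k$ firms, the \emph{producers}, have the valuation $v(y)=\min\{y,1\}$. All other firms are speculators. Such a profile is $(1/k)$-dispersed and has first-best welfare $k$.

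We first note that the guarantee of $1-1/e$ for the pay-as-bid auction~\cite{BILL} does not improve as $k$ grows. The bid distribution below is the familiar extremal one for first-price auctions~\cite{Syrgkanis}.

\begin{example}\label{ex:pab}
Suppose the highest bids win and winners pay their bids, with an unopposed bid of zero allowed to win. The producers do not bid. One speculator bids $t$ for each of the $k$ licenses, where $t\in[0,1-1/e]$ has distribution function $F(t)=1/(e(1-t))$ and hence mean $1-2/e$.

In the aftermarket, firms decide whether to join without seeing one another's bids. Trade occurs only if all join, no producer has bid, and the speculator holds all $k$ licenses. In that case each producer receives $1-1/e$ licenses and refunds a $1/k$ share of the speculator's payment.

When all join, the speculator earns $0$, and it cannot earn more. Each producer earns $1/e$ in expectation. A producer that bids shuts down the aftermarket, and earns at most $(1-t)F(t)=1/e$ per license by bidding $t$. So this is an equilibrium, and its welfare is $(1-1/e)k$. The guarantee of Corollary~\ref{cor:main}(b) is higher for every $k\ge20$.
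\end{example}

We now turn to arbitrary formats. A \emph{finite auction} gives each firm a finite set of bids, including a \emph{null bid} that yields no licenses and no payment. It maps the bids, possibly at random, to an allocation of at most $k$ licenses and to non-negative payments. It need not treat the firms symmetrically.

\begin{theorem}\label{thm:lower}
Let $N>k$, and let $B$ be binomial with parameters $N$ and $k/N$. For every finite auction with at least $N+1$ firms, there are a fixed set of $k$ producers, an aftermarket and an equilibrium such that
\[
\E[W]\;\le\;\E[\min\{k,B\}].
\]
For $N=2k$, this is at most $\bigl(1-\frac1{4\sqrt k}\bigr)k$. As $N\to\infty$, it tends to $\bigl(1-\frac{k^ke^{-k}}{k!}\bigr)k$.
\end{theorem}

The idea is to have firms bid as they would in a different market, where the number of producers is random. That market must sometimes waste licenses, because fewer than $k$ producers appear. A broker then uses the gains from resale to make this behavior optimal in the real market.

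\begin{proof}
Choose one firm to be the \emph{broker}, and $N$ others to be $1,\dots,N$. Any remaining firms will be speculators who bid null and are ignored by the aftermarket. They cannot earn positive utility, so they have no profitable deviation.

\emph{An auxiliary game.} Let $q=k/N$. Each of the firms $1,\dots,N$ is independently \emph{active} with probability $q$. An active firm $i$ chooses a bid to maximize the expectation of $v(x_i)-\pi_i$. All other firms bid null, and there is no resale. This game is finite, so it has a mixed equilibrium.

Let $\beta_i$ be the unconditional distribution of firm $i$'s bid in this equilibrium. Let $u_i\ge0$ be its expected utility when active. We record three facts about bidding according to $(\beta_i)_i$.
\begin{enumerate}
\item[(i)] Every bid gives firm $i$ an expected value of $v(x_i)-\pi_i$ that is at most $u_i$. Equality holds for every non-null bid in the support of $\beta_i$.
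\item[(ii)] Unconditionally, $\E[v(x_i)-\pi_i]=qu_i$.
\item[(iii)] If $u_i>0$, then $\beta_i$ gives the null bid probability exactly $1-q$.
\end{enumerate}
Relabel so that $u_1\le\dots\le u_N$.

\emph{The real market.} Firms $1,\dots,k$ are the producers, and everyone else is a speculator. After the auction, each firm sees only its own bid, allocation and payment, and chooses whether to join or abstain. Nothing happens unless the broker has bid null and joins. If it has, three things happen.
\begin{enumerate}
\item[(a)] Each joining firm $j\in\{k+1,\dots,N\}$ gives $v(x_j)$ licenses to the broker, and the broker refunds $\pi_j$.
\item[(b)] The broker sells as many of these licenses as possible, in a fixed order, to the joining producers at price $1$. Producer $i$ buys at most $1-v(x_i)$.
\item[(c)] The broker pays $u_i$ to each joining producer $i$ that bid null.
\end{enumerate}
This satisfies both requirements on an aftermarket.

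\emph{The equilibrium.} Each firm $i\in\{1,\dots,N\}$ draws its bid independently from $\beta_i$, the broker bids null, and all of them join.

A speculator $j\in\{k+1,\dots,N\}$ earns $0$ by joining and $-\pi_j\le0$ by abstaining, whatever it bids. So it is best responding.

Step (b) does not change a producer's utility. Producer $i$ therefore earns $u_i$ by bidding null and joining. By (i), every other strategy earns at most $u_i$, and every non-null bid in the support of $\beta_i$ earns exactly $u_i$. So it is best responding as well.

The broker earns at most $0$ if it bids or abstains. Under the proposed strategies it sells all the licenses that it collects. Indeed, $\sum_{i\le N}v(x_i)\le k$, and so $\sum_{j=k+1}^Nv(x_j)\le\sum_{i\le k}(1-v(x_i))$. By (ii) and (iii), its expected utility is
\[
q\sum_{j=k+1}^Nu_j-(1-q)\sum_{i=1}^ku_i\;\ge\;\bigl(q(N-k)-(1-q)k\bigr)\,u_k\;=\;0.
\]
It learns nothing from a null bid, so it cannot do better by joining selectively. The proposed strategies are thus an equilibrium.

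\emph{The welfare.} The producers' final value is $\sum_{i\le N}v(x_i)$. This is at most $k$, and at most the number of non-null bids. The bids are distributed as in the auxiliary game, where only active firms submit non-null bids. Hence $\E[W]\le\E[\min\{k,B\}]$.

Since $\E[B]=k$, this bound equals $k-\frac12\E|B-k|$. For $N=2k$, the mean absolute deviation of the binomial distribution is $k\binom{2k}k4^{-k}\ge\sqrt k/2$. As $N\to\infty$, the variable $B$ converges in distribution to a Poisson variable $Z$ with mean $k$, and $\E[\max\{k-Z,0\}]=k\Pr[Z=k]$.
\end{proof}

By Stirling's formula, the limiting loss $k^ke^{-k}/k!$ is asymptotic to $\sqrt{h/(2\pi)}$, where $h=1/k$. For $k=1$ it is $1/e$.

The two theorems can be compared within a single class of auctions. Restrict $M_\eps$ to two bids: the null bid and the reference bid of a producer. This is a finite auction, and by Section~\ref{sec:beyond} it still satisfies Corollary~\ref{cor:main}(b) in the markets of this section. With at least $2k+1$ firms, the smallest worst-case loss of a finite auction in these markets therefore lies between $\sqrt h/4$ and $2\sqrt h$. Tapered auctions attain the upper bound for every convex cost and all $h$-dispersed valuations.

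\appendix

\section{Omitted Proofs from Section~\ref{sec:prelim}}

\subsection{Proof of Lemma~\ref{lem:facts}}\label{app:facts}

The function $P$ is non-decreasing because $Q$ is convex and $Q(0)=0$. The function $\Pi$ is a maximum of affine functions with slopes in $[0,L]$, one of which is identically zero. It is therefore continuous and non-negative. Since $Q\ge0$, we have $\Pi(0)=0$.

Let $t<t'$. Adding the optimality conditions for $m(t)$ and $m(t')$ gives $(t'-t)(m(t')-m(t))\ge0$, so $m$ is non-decreasing. The set $\{y:Q(y)\le ty\}$ grows with $t$, so $a$ is non-decreasing.

By continuity of $Q$ and $\Pi$, both one-sided limits of $m$ at $t$ maximize $ty-Q(y)$. In particular $m(t+)\le m(t)$, so $m$ is right-continuous. Similarly $Q(a(t+))\le t\,a(t+)$, so $a(t+)\le a(t)$ and $a$ is right-continuous. \qed

\section{Omitted Proofs from Section~\ref{sec:welfare}}

\subsection{Proof of Lemma~\ref{lem:cap}}\label{app:cap}

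For $z\ge0$, let $V(z)=\max\{\sum_iV_i(y_i):y_i\ge0,\ \sum_iy_i=z\}$. This function is concave and non-decreasing, with finite slopes, and $x^*$ maximizes $V-Q$ on $[0,L]$. By the first-order condition for concave maximization, some supergradient $p^*$ of $V$ at $x^*$ is a subgradient at $x^*$ of $Q$ on $[0,L]$. We have $p^*\ge0$, since $V$ is non-decreasing on $[0,\infty)$. Thus $x^*$ maximizes both $p^*z-Q(z)$ on $[0,L]$ and $V(z)-p^*z$ on $[0,\infty)$. The second statement means that $(x_i^*)_i$ maximizes $\sum_i(V_i(y_i)-p^*y_i)$ over all non-negative vectors. So each $x_i^*$ maximizes its own term.

Now write $V_i(y)-hQ(y/h)=A_i(y)+G(y)$, where
\[
A_i(y)=V_i(y)-p^*y\qquad\text{and}\qquad G(y)=h\bigl(p^*y/h-Q(y/h)\bigr).
\]
Both functions are concave. The first is maximized at $x_i^*$, and the second at $hx^*\ge x_i^*$. Both are therefore non-decreasing on $[0,x_i^*]$, and so the largest maximizer of their sum satisfies $\bar y_i\ge x_i^*$.

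Suppose that $\bar y_i>hx^*$. Both functions are non-increasing on $[hx^*,\bar y_i]$, and their sum is maximized at the right endpoint. So both are constant on this interval. Hence $p^*z-Q(z)$ is maximal on all of $[x^*,\bar y_i/h]$. By concavity, $A_i$ is also maximal on all of $[x_i^*,\bar y_i]$. The welfare of an allocation $(y_j)_j$ with total $z$ equals $\sum_jA_j(y_j)+p^*z-Q(z)$. Slightly increasing $x_i^*$ therefore gives an efficient allocation with total greater than $x^*$. This contradicts the definition of $x^*$. \qed

\section{Indivisible Licenses}\label{app:round}

In~\cite{GIL}, valuations and costs are defined on the integers. Take $L$ to be an integer, and extend these functions by linear interpolation. Run $M_\eps$, allowing fractional quantities in bids, and then round its allocation as follows. Place consecutive half-open intervals of lengths $x_1,x_2,\dots$ on the real line, and draw $\xi$ uniformly from $[0,1)$. Give each firm one license, at price $p$, for each point of $\xi+\mathbb Z$ in its interval.

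Each firm receives $\lfloor x_i\rfloor$ or $\lceil x_i\rceil$ licenses, with mean $x_i$. The total is $\lfloor x\rfloor$ or $\lceil x\rceil$, with mean $x$. Valuations and costs are linear between consecutive integers, so rounding changes neither the expected net revenue nor the expected utility of a firm that abstains. The same rounding shows that the integral and fractional first-best welfares are equal. Inequality~\eqref{eq:smooth} therefore holds in expectation over $\xi$, and Theorem~\ref{thm:main} holds for indivisible licenses with the same constants.

\end{document}
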